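\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumitem,fullpage}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\calH}{\mathcal H}
\newcommand{\calM}{\mathcal M}
\newcommand{\calX}{\mathcal X}
\newcommand{\calA}{\mathcal A}
\newcommand{\calC}{\mathcal C}
\newcommand{\calO}{\mathcal O}
\newcommand{\calT}{\mathcal T}
\newcommand{\calU}{\mathcal U}
\newcommand{\calE}{\mathcal E}
\DeclareMathOperator{\Sur}{Sur}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Conf}{Conf}

\title{The nonabelian Cohen--Lenstra heuristics at the characteristic}
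\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Gamma$ be a finite group and $q$ a power of a prime $p\nmid|\Gamma|$.
For imaginary $\Gamma$-extensions of $\F_q(t)$, Liu and Willyard computed the
average number of unramified extensions with group $H$ when $|H|$ is prime to
$p|\Gamma|$. We prove their large $q$ formula when $p$ divides $|H|$. If every
element of $\Gamma$ is conjugate to its inverse, as for quadratic fields, the
hypothesis $\gcd(q,|H|)=1$ can simply be deleted. For general $\Gamma$ we
treat all $p$-solvable $H$, under a congruence condition on $q$. The main step
is a Conway--Parker theorem for tame Hurwitz spaces in a characteristic
dividing the order of the group.
\end{abstract}

\maketitle

\section{Introduction}

The heuristics of Cohen and Lenstra \cite{CL} predict the distribution of
class groups of quadratic fields. Their nonabelian versions replace the class
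group by the Galois group of a maximal unramified extension. Boston, Bush and
Hajir \cite{BBH} treated class field towers of imaginary quadratic fields.
Liu, Wood and Zureick-Brown \cite{LWZB} treated totally real
$\Gamma$-extensions, and Liu and Willyard \cite{LW} treated imaginary ones.
Roots of unity were taken into account in \cite{Liu,SW}, and other base fields
in \cite{Wil}. Over $\F_q(t)$, point counts on Hurwitz spaces in the style of
\cite{EVW} give the predicted moments as $q\to\infty$ \cite{BW,LWZB,Liu,LW}.
By the work of Landesman and Levy they also give them for large fixed $q$
\cite{LL,LW,SW}.

These moment theorems exclude extensions whose degree is divisible by the
characteristic $p$. For the $p$-part of the class group, the Cohen--Lenstra
law is still expected \cite{CEZB}, and the geometry of the $p$-rank in the
hyperelliptic family is studied in \cite{AP}. For a general group of order
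divisible by $p$ there are two difficulties.
\begin{enumerate}
\item The tame Hurwitz space is \'etale over configuration space, but it need
not be finite over it. Its components cannot be read off from a braid action,
and it is not clear that a given component contains a nodal cover in its
closure.
\item Covers of a generic curve need not be ordinary \cite{Ray}, so we do not
know how many \'etale $p$-covers they have.
\end{enumerate}
In this paper we deal with both difficulties for $p$-solvable groups.

\subsection{Main results}

Let $\Gamma$ be a nontrivial finite group, $\Gamma_\infty$ a cyclic subgroup,
and $q$ a power of a prime $p\nmid|\Gamma|$. Fix a place above $\infty$ in a
separable closure of $\F_q(t)$. As in \cite{LW}, let
$E_{\Gamma,\Gamma_\infty}(q^n,\F_q(t))$ be the set of isomorphism classes of
$\Gamma$-extensions $K/\F_q(t)$ whose inertia and decomposition groups at this
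place both equal $\Gamma_\infty$, and whose finite ramified primes have total
degree $n$. We allow $\Gamma_\infty=1$.

Let $K^\flat$ be the maximal unramified Galois extension of $K$ that is split
above $\infty$ and has degree prime to $|\Gamma|$. Put
$G^\flat(K)=\Gal(K^\flat/K)$, which is a $\Gamma$-group by the
Schur--Zassenhaus theorem. The group $G_{\emptyset}^{\#}(K)$ of \cite{LW} is
its maximal prime-to-$p$ quotient.

A finite $\Gamma$-group $H$ is \emph{admissible} if its order is prime to
$|\Gamma|$ and it is generated by the elements $h^{-1}\gamma(h)$. A surjection
$\pi\in\Sur_\Gamma(G^\flat(K),H)$ gives a cover $C\to\PP^1$ with group
$G=H\rtimes\Gamma$. Pushing the fundamental class of
$[C_{\overline\F_q}/G]$ forward to $BG$ gives a homomorphism
\[
\omega_\pi:\hat\Z(1)_{(p|\Gamma|)'}\longrightarrow H_2(G,\Z)_{(p|\Gamma|)'}.
\]
When $p\nmid|H|$, this is the invariant $\pi_*\circ\omega_K^\#$ of \cite{LW},
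up to a sign convention that plays no role here. We use the following
condition on $q$:
\begin{equation}\tag{$\star$}\label{star}
\text{for each $\gamma\in\Gamma$, some $\gamma^{q^i}$ with $i\ge0$ is
conjugate to $\gamma^{-1}$ or to $\gamma^p$.}
\end{equation}

\begin{theorem}\label{thm:moment}
Let $H$ be a finite admissible $\Gamma$-group that is $p$-solvable, and let
$\delta:\hat\Z(1)_{(p|\Gamma|)'}\to H_2(H\rtimes\Gamma,\Z)_{(p|\Gamma|)'}$ be
a homomorphism. Then
\begin{equation}\label{eq:moment}
\lim_{N\to\infty}\lim_{q\to\infty}
\frac{\sum\limits_{n\le N}\ \sum\limits_{K\in E_{\Gamma,\Gamma_\infty}(q^n,\F_q(t))}
\#\{\pi\in\Sur_\Gamma(G^\flat(K),H)\mid\omega_\pi=\delta\}}
{\sum\limits_{n\le N}\#E_{\Gamma,\Gamma_\infty}(q^n,\F_q(t))}
=\frac1{[H^{\Gamma_\infty}:H^\Gamma]},
\end{equation}
where $q$ runs through any infinite set of powers of $p$ satisfying
\eqref{star} and $q\equiv1\bmod|\Gamma_\infty||\im\delta|$. Without
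\eqref{star}, the iterated lower limit is at least the right-hand side.
\end{theorem}

If $|\Gamma|$ is even, then every admissible $H$ is solvable by the
Feit--Thompson theorem, so the hypothesis on $H$ is automatic. Condition
\eqref{star} holds in each of the following cases.
\begin{enumerate}[label=(\alph*)]
\item Every element of $\Gamma$ is conjugate to its inverse, and $q$ is
arbitrary. Examples are $\Z/2\Z$, the dihedral groups and the symmetric
groups.
\item $\Gamma$ is arbitrary and $q=p^r$, with $r$ prime to the order of $p$
modulo the exponent of $\Gamma$.
\end{enumerate}
In case (a) the order of $\Gamma$ is even. Only finitely many primes divide
$|H|$, so for these $\Gamma$ the first formula of \cite[Theorem~1.1]{LW} holds
for $G^\flat(K)$ \emph{with the hypothesis $\gcd(q,|H|)=1$ deleted}. We do not
prove the second formula of that theorem, in which $q$ is fixed, when $p$
divides $|H|$.

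Theorem~\ref{thm:moment} rests on a description of the components of Hurwitz
spaces. Let $c\subset G$ be the set of nontrivial elements of order dividing
$|\Gamma|$. Its conjugacy classes correspond to the nontrivial classes of
$\Gamma$. Fix $g_\infty\in c\cup\{1\}$. We consider connected $G$-covers of
$\PP^1$ with a marked point above $\infty$ whose inertia generator is
$g_\infty$, and with $n_\kappa$ finite branch points in each class $\kappa$ of
$c$. Call $\mathbf n=(n_\kappa)$ \emph{balanced} if, for each
$\gamma\in\Gamma\setminus\{1\}$, its restriction to the classes of the
generators of $\langle\gamma\rangle$ is invariant under inversion or invariant
under $p$th powers. Over $\C$, the fundamental class gives each component of
the Hurwitz space an invariant $\omega\in H_2(G,\Z)_{(|\Gamma|)'}$.

\begin{theorem}\label{thm:components}
Let $G=H\rtimes\Gamma$ with $H$ admissible and $p$-solvable. There is a
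constant $M$ with the following properties.
\begin{enumerate}
\item For balanced $\mathbf n$, the Hurwitz space over $\overline\F_p$ has at
most $M$ components.
\item If every $n_\kappa\ge M$, then a component of the complex Hurwitz space
contains the lift of a cover over $\overline\F_p$ if and only if the $p$-part
of its invariant $\omega$ is zero.
\item If $\mathbf n$ is balanced and every $n_\kappa\ge M$, then distinct
components over $\overline\F_p$ lift to distinct complex components.
\end{enumerate}
\end{theorem}

In Corollary~\ref{cor:dist} we deduce that the random group of \cite{LW} also
describes the $p$-part of $G^\flat(K)$ in the large $q$ limit.

\subsection{Methods and outline of the paper}

In \S\ref{sec:hurwitz} we multiply components in characteristic $p$ by gluing
covers. This is the analogue of the monoid of components in \cite{EVW}. A
special role is played by the Harbater--Mumford components, introduced by
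Fried and studied by degeneration in \cite{DE}. In \S\ref{sec:prank} we show
that a component reaches a nodal cover whenever a suitable $p$-rank does not
drop there.

In \S\ref{sec:stable} we prove that two components with the same lifting
invariant become equal after enough gluing. Here the difficult case is a normal
subgroup of order prime to $p$, because only some braid moves are available in
characteristic $p$. A Frattini argument reduces it to a split extension, for
which the available moves suffice.

In \S\ref{sec:components} we show that the gluing can be undone when
$\mathbf n$ is balanced and large. We never compute a generic $p$-rank. We use
only that its deficit does not increase when ordinary curves are attached, so
that it is eventually constant. The point count in \S\ref{sec:moment} follows
\cite{LWZB,LW}. In \S\ref{sec:conj} we compare the result with earlier
conjectures.

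\subsection{Notation}

We put $k=\overline\F_p$ and let $W$ be its ring of Witt vectors. We identify
an algebraic closure of the fraction field of $W$ with $\C$. The roots of
unity $e^{2\pi i/m}$, for $p\nmid m$, then single out generators of tame
inertia groups in both characteristics. A $p'$-group is a finite group of
order prime to $p$. A finite group is $p$-solvable if each chief factor is a
$p$-group or a $p'$-group. The subscript $(m)'$ denotes the prime-to-$m$ part,
and ${}^gx=gxg^{-1}$. As in \cite{LW}, the notation $\lim_N\lim_q$ asserts the
same limit in $N$ for both $\limsup_q$ and $\liminf_q$.

\section{Hurwitz stacks in characteristic \texorpdfstring{$p$}{p}}
\label{sec:hurwitz}

Until the end of \S\ref{sec:components}, $G$ is a finite group with a
surjection onto $\Gamma$ whose kernel $H$ is $p$-solvable and of order prime
to $|\Gamma|$. We let $c=c_G$ be the set of nontrivial elements of order
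dividing $|\Gamma|$, and we assume that $c$ generates $G$. These are exactly
the groups of Theorem~\ref{thm:components}. By the Schur--Zassenhaus theorem,
a surjection $G\to G_1$ over $\Gamma$ maps $c_G$ onto $c_{G_1}$, and two
elements of $c_G$ with the same image are conjugate under the kernel.

\subsection{Tame admissible covers}

By a \emph{cover} we mean a tame admissible $G$-cover of genus zero with a
marked point. Thus it is a projective nodal curve $C$, possibly disconnected,
with a generically free action of $G$ and a smooth point $P$, subject to the
following conditions.
\begin{itemize}
\item Stabilizers of points are cyclic of order prime to $p$. The stabilizer
of a node acts on its two branches by inverse characters.
\item The quotient $C/G$, marked by the image $\infty$ of $P$ and by the other
smooth branch points, is a stable curve of genus zero.
\item These other branch points, which we call finite, have inertia generators
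in $c$. The inertia generator at $P$, called the \emph{boundary monodromy},
lies in $c\cup\{1\}$.
\end{itemize}
Let $\calH(G)$ be the stack of covers over $W$, with the finite branch points
unordered.

\begin{lemma}\label{lem:stack}
\begin{enumerate}
\item For a fixed number of branch points, $\calH(G)$ is a smooth separated
Deligne--Mumford stack of finite type over $W$. The locus where $C$ is smooth
is dense in each fiber, and it is \'etale over the moduli stack of the marked
quotient.
\item If $p\nmid|G|$, then $\calH(G)$ is proper over $W$. This holds for any
$p'$-group and any prescribed inertia.
\item If $G\to G_1$ has kernel of order prime to $p$, then
$\calH(G)\to\calH(G_1)$ is proper. In either geometric fiber, it maps each
component onto a component.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) is the deformation theory of tame admissible covers \cite{Wew}, which
does not need $|G|$ to be invertible. Indeed $C\to[C/G]$ is finite \'etale, so
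it deforms uniquely with the twisted curve $[C/G]$, and twisted curves have
smooth deformation spaces \cite{Ols}. Part (2) is proved in \cite{ACV}, for
base curves of any genus.

For (3), let $N$ be the kernel, and apply that properness theorem to the
$N$-cover $C\to C/N$. The action of $G$ extends to the stable marked model by
uniqueness, which verifies the valuative criterion. The map on components is
dominant by (1), and so it is surjective.
\end{proof}

A \emph{component} will mean a connected component of $\calH(G)_k$. By
smoothness it is irreducible, and it determines a component $Z_\C$ of the
complex fiber. If $p\nmid|G|$, then $Z\mapsto Z_\C$ is a bijection. The
\emph{monodromy group} of $Z$ is the stabilizer of the connected component of
$C$ through $P$. We call $Z$ \emph{full} if this group is $G$.

\subsection{Gluing}

Let $\calM$ be the set of components with trivial boundary monodromy, together
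with a unit $1$. Let $(C,P)$ be a smooth cover in a component $Z$, and let
$(C',P')$ lie in $Z'\in\calM$. Choose a general point $z$ on the connected
component of $C$ through $P$, and identify $gz$ with $gP'$ for all $g\in G$.
The choices form a connected family, so they define a component $ZZ'$. This
product has three properties.
\begin{enumerate}[label=(G\arabic*)]
\item\label{G1} $\calM$ is a commutative monoid acting on the set of all
components. To see this, let attaching points collide with each other or with
$P$. They then lie on a trivially covered rational curve, on which they can be
permuted.
\item\label{G2} If $Z$ is full, then $ZZ'=Z\cdot{}^gZ'$ for every $g\in G$,
where ${}^gZ'$ is obtained by replacing $P'$ with $gP'$. Indeed $z$ can be
moved to $g^{-1}z$.
\item\label{G3} Attaching $Z'$ at any smooth unramified point of any cover in
$Z$ gives a cover in $Z\cdot{}^gZ'$ for some $g$.
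\end{enumerate}
The monodromy group of a product is generated by those of the factors. Hence
any full product has a full subproduct with at most $|G|$ factors.

A component whose monodromy lies in a given cyclic $p'$-group is determined by
the multiset of its inertia generators. For $x\in c$ of order $e$, let $h_x$
and $t_x$ be the components with monodromy group $\langle x\rangle$ and inertia
generators
\[
h_x:\ (x,x^{-1}),\qquad t_x:\ (\underbrace{x,\dots,x}_{e}).
\]
Then $t_xt_{x^{-1}}=h_x^{\,e}$. A product of elements $h_x$ is called a
\emph{Harbater--Mumford component}. We put $T=\prod_{x\in c}t_x$. It is full,
and every Harbater--Mumford component divides a power of $T$.

\subsection{Lifting invariants}

The complex component $Z_\C$ is the braid orbit of a tuple
$(g_1,\dots,g_n)\in c^n$ with $g_1\cdots g_ng_\infty=1$. Put
\[
U(G)=\big\langle\,[x],\ x\in c\ \big|\ [x][y][x]^{-1}=[{}^xy]\,\big\rangle,
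\qquad \lambda(Z)=[g_1]\cdots[g_n].
\]
The \emph{lifting invariant} $\lambda$ is multiplicative under gluing. It
determines $g_\infty$ and $\mathbf n$. The kernel of $U(G)\to G$ is central,
and its elements with $\mathbf n=0$ form a finite group, the reduced Schur
multiplier $H_2(G,c)$ \cite{Woo}.

The invariant $\lambda$ also determines $\omega$. To make this explicit, let
$\hat G$ be the quotient of a Schur cover of $G$ that is a central extension
by $H_2(G,\Z)_{(|\Gamma|)'}$. Each $x\in c\cup\{1\}$ has a unique lift
$\hat x$ of the same order. Up to the sign convention, $\omega$ is the product
$\hat g_1\cdots\hat g_n\hat g_\infty$. It is the obstruction to lifting the
cover to $\hat G$ without new ramification. Note that $\omega(t_x)=0$.

We use the following two known facts. Neither involves the characteristic.

\begin{lemma}\label{lem:CP}
\begin{enumerate}
\item If every $n_\kappa$ is large enough in terms of $G$, then $\lambda$ is a
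bijection from the braid orbits of generating tuples with multiplicities
$\mathbf n$ to the elements of $U(G)$ with multiplicities $\mathbf n$.
\item Fix $g_\infty$, and fix an element of $U(\Gamma)$ lying over the image
of $g_\infty^{-1}$. Then $\omega$ is a bijection from its preimages in $U(G)$
lying over $g_\infty^{-1}$ to $H_2(G,\Z)_{(|\Gamma|)'}$.
\end{enumerate}
\end{lemma}

Part (1) is the theorem of Conway--Parker and Fried--V\"olklein, in the form
of \cite[Theorem~3.1]{Woo}. Part (2) follows from $G^{\rm ab}=\Gamma^{\rm ab}$
and the decomposition
$H_2(G,c)\simeq H_2(G,\Z)_{(|\Gamma|)'}\oplus H_2(\Gamma,c_\Gamma)$ of
\cite[Lemma~4.2]{Liu}; see also \cite[\S4]{LW}.

\section{Lifting covers through a \texorpdfstring{$p$}{p}-group}
\label{sec:prank}

In this section $G\to G_1$ has kernel an elementary abelian $p$-group $A$. Let
$y=(C,P)$ be a $G_1$-cover in characteristic $p$, and put $\calX=[C/G_1]$. We
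regard $A$ as a local system on $\calX$ and put
$\calA=A\otimes_{\F_p}\calO_\calX$. A \emph{lift} of $y$ is a $G$-cover with
quotient $y$. It is \'etale over $C$.

The stack $\calX$ is tame, so $H^2(\calX,\calA)=0$. If $F$ is a
Frobenius-linear map on a finite-dimensional vector space over an
algebraically closed field, then $F-1$ is surjective. The Artin--Schreier
sequence therefore gives
\begin{equation}\label{eq:AS}
H^2(\calX,A)=0,\qquad H^1(\calX,A)=H^1(\calX,\calA)^{F=1}.
\end{equation}
So $y$ has lifts. If the marked point is ignored, they form a torsor under
$H^1(\calX,A)$. The same vanishing of $H^2$ shows that every $G$-cover in
characteristic $p$ lifts through any central extension by a $p$-group. Hence
\begin{equation}\label{eq:omega-p}
\text{the $p$-part of $\omega(Z)$ is zero for every component $Z$.}
\end{equation}

Define the \emph{defect} $d(y)$ to be the dimension of the part of
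$H^1(\calX,\calA)$ on which $F$ is nilpotent. For a component $Y$ of
$\calH(G_1)_k$, let $d(Y)$ be the defect at its geometric generic point.

\begin{lemma}\label{lem:defect}
\begin{enumerate}
\item The defect of $y$ is the sum of the defects over the irreducible
components of $C/G_1$.
\item We have $d(Y)\le d(y)$ for every $y\in Y(k)$. If equality holds, then
every component of $\calH(G)_k$ over $Y$ contains a lift of $y$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), use the cohomology sequence of the normalization. Frobenius is
bijective on all the groups $H^0$, including those supported at the nodes, and
taking the nilpotent part is exact.

For (2), let $S$ be the spectrum of the complete local ring of $Y$ at $y$, and
let $\eta$ be its geometric generic point. The monodromy group is constant on
$S$, so $h^0(\calA)$ is constant. Therefore $H^1(\calX_S,\calA)$ is free, say
of rank $h$, and commutes with base change. By \eqref{eq:AS}, $y$ has
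$p^{h-d(y)}$ lifts and $\eta$ has $p^{h-d(Y)}$.

Each lift of $y$ extends uniquely over $S$. Two distinct lifts differ by a
class whose image in $H^1(\calX_S,\calA)$ is nonzero at $y$, and hence nonzero
at $\eta$. So they remain distinct at $\eta$. This gives the inequality. If
equality holds, then every lift of $\eta$ extends over $S$, along with any
choice of marked point. Every component over $Y$ contains a lift of $\eta$, by
Lemma~\ref{lem:stack}(1).
\end{proof}

The curves in $h_x$ are rational, so $d(h_x)=0$. A lift of a cover in $h_x$ is
a tame cover of $\PP^1$ with two branch points, so it lies in some
$h_{\tilde x}$. Apply Lemma~\ref{lem:defect} to a trivial cover with covers
from the $h_x$ attached. We get:

\begin{corollary}\label{cor:HM}
Every component of $\calH(G)_k$ over a Harbater--Mumford component of
$\calH(G_1)_k$ is a Harbater--Mumford component.
\end{corollary}

We need a second supply of covers of defect zero. Results of the following
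kind go back to Bouw \cite{Bou}; we include a direct proof.

\begin{lemma}\label{lem:ordinary}
Let $g\in c_{G_1}$ have order $e$, and let $J\subset(\Z/e\Z)^\times$ be
$\{\pm1\}$ or $\langle p\rangle$. Then $\theta=\prod_{j\in J}t_{g^j}$ has
defect zero.
\end{lemma}

\begin{proof}
If $J=\{\pm1\}$, then $\theta$ is a power of $h_g$. Let $J=\langle p\rangle$.
The covers in $\theta$ are induced from the curves
$z^e=\prod_i(x-x_i)^{a_i}$, where each element of $J$ occurs $e$ times among
the $a_i$. It suffices to find an ordinary curve in this family.

For $0<j<e$, let $\alpha_i$ be the fractional part of $ja_i/e$, and put
$s=\sum_i\alpha_i$. The space of regular differentials is the direct sum of
the spaces
\[
V_j=\Big\{w(x)\prod_i(x-x_i)^{-\alpha_i}\,dx\ \Big|\ \deg w\le s-2\Big\}.
\]
Replacing $j$ by $pj$ permutes the $\alpha_i$, so it does not change $s$. Put
$b_i=\lfloor p\alpha_i\rfloor<p$, and write
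$\prod_i(x-x_i)^{b_i}=\sum_lc_lx^l$. This polynomial has degree $D=(p-1)s$. Up
to taking $p$th roots, the Cartier operator $V_{pj}\to V_j$ has matrix
$(c_{pu-v})_{1\le u,v\le s-1}$.

Choose the $x_i$ in a valued field, with pairwise distinct valuations. List
these valuations, repeating that of $x_i$ exactly $b_i$ times. For
$0\le l\le D$, the valuation $\nu(l)$ of $c_l$ is the sum of the $D-l$
smallest entries of the list. Indeed a single monomial attains this value, and
its coefficient $\pm\binom{b_i}{r}$ is nonzero modulo $p$. Thus $\nu$ is
convex, and it is not affine on any interval of length $p$.

Suppose that a nonzero term of the determinant uses the positions $(u,v)$ and
$(u',v')$, with $u<u'$ and $v>v'$. The interval $[pu-v,\,pu'-v']$ has length
greater than $p$. Exchanging $v$ and $v'$ replaces its endpoints by two
interior points with the same sum, so it strictly lowers the valuation of the
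term. Hence the diagonal term $\prod_uc_{(p-1)u}$, which is nonzero, is the
unique term of least valuation. So the Cartier operator is bijective.
\end{proof}

\section{Stable equivalence of components}\label{sec:stable}

Write $Z\sim Z'$ if $ZR=Z'R'$ for some Harbater--Mumford components $R$ and
$R'$. Let $\overline U(G)$ be the quotient of $U(G)$ by the central subgroup
generated by the elements $[x][x^{-1}]$.

\begin{proposition}\label{prop:stable}
If $Z\in\calM$ and $\lambda(Z)$ is trivial in $\overline U(G)$, then $Z\sim1$.
\end{proposition}

\subsection{Split extensions by a \texorpdfstring{$p'$}{p'}-group}

\begin{lemma}\label{lem:split}
Let $G=N\rtimes G_1$, where $N\subset H$ is a $p'$-group. If
Proposition~\ref{prop:stable} holds for $G_1$, then it holds for $G$.
\end{lemma}

\begin{proof}
\emph{Step 1: covers that have good reduction.}
Let $\calT\subset\calH(G)$ be the locus where the monodromy over every
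irreducible component of $C/G$ is a $p'$-group. For a fixed number of branch
points, it is a finite union of images, under gluing maps, of stacks that are
proper by Lemma~\ref{lem:stack}(2). So $\calT$ is proper over $W$. Each
connected component of $\calT_\C$ therefore specializes into a single
component of $\calH(G)_k$.

Consider a topological $G$-cover of the sphere. Call a system of disjoint
simple closed curves \emph{good} if the curves avoid the marked points and the
monodromy on each complementary region is a $p'$-group. Pinching the curves,
with any complex structure on the result, gives a connected subset of
$\calT_\C$. Hence it gives a component in characteristic $p$. This component
is unchanged when a braid is applied to both the cover and the system. It is
also unchanged when more curves are added, because the new stratum lies in the
closure of the old one.

\emph{Step 2: paired words.}
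Write $x\mapsto\bar x$ for the projection $G\to G_1\subset G$. For a word $w$
in the alphabet $c$, let $\langle w\rangle\in G$ be its product, and let
${}^gw$ be its letterwise conjugate. Call $w=w_1\cdots w_n$ \emph{paired} if
its positions admit a noncrossing perfect matching with
$\bar w_i\bar w_j=1$ for every matched pair $(i,j)$. Equivalently, $\bar w$ is
trivial in the group
\[
L=\langle\, y\in c_{G_1}\mid y\cdot(y^{-1})=1\,\rangle .
\]
The product of a paired word lies in $N$.

Let $w$ be paired with $\langle w\rangle=1$, and choose a matching. Place the
branch points on a line, and for each matched pair $(i,j)$ draw a circle
around the points $i,\dots,j$. The region directly inside this circle has
monodromy in the $p'$-group generated by $N$ and $w_i$. The outer region has
monodromy in $N$. So the system is good, and it defines a component
$Z(w)\in\calM$ with lifting invariant $[w_1]\cdots[w_n]$.

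We claim that $Z(w)$ does not depend on the matching. Suppose first that two
matchings differ only at four positions $i<j<l<m$, with one containing
$(i,j),(l,m)$ and the other containing $(i,m),(j,l)$. Add the circle $(i,m)$
to the first system. Both systems now contain the system formed by $(i,m)$ and
the circles of the common pairs. This smaller system is good, because the four
letters map to $\bar w_i^{\pm1}$. So the two matchings give the same
component. Next, if $\bar w_i\bar w_{i+1}=1$, then at most one change of this
kind makes any given matching contain $(i,i+1)$. By induction on the length,
any two matchings are connected by such changes. This proves the claim.

\emph{Step 3: three moves.}
Consider the following substitutions, where $x$ is a letter and $v$ is a
paired word:
\begin{equation}\label{eq:moves}
x\,x^{-1}\leftrightarrow\emptyset,\qquad
v\,x\leftrightarrow({}^{\langle v\rangle}x)\,v,\qquad
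x\,v\leftrightarrow({}^xv)\,x .
\end{equation}
Made inside $w$, they preserve $\langle w\rangle$ and the property of being
paired. We claim that they preserve $Z(w)$ up to $\sim$.

For the first move, match $x$ with $x^{-1}$. The resulting nodal cover is that
of the shorter word with a cover from some $h_{x'}$ attached at an unramified
point. So \ref{G3} applies.

For the other two moves, match $v$ within itself, and use the same matching of
the remaining letters in both words. In exactly one of the two words, $v$ lies
inside the circle of the pair containing $x$. Start from that word. The
substitution is induced by a braid that exchanges the point $x$ with a disc
around $v$. This braid is supported inside the circle of $x$. It carries our
system to the system of the other word, except that the circle of $x$ is
enlarged so as to contain $v$. The enlarged circle can be added to the system
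of the other word. By Step 1, the two components are equal.

\emph{Step 4: the moves suffice.}
Let $\calU$ be the group with generators $c$ and relations \eqref{eq:moves}.
The map $x\mapsto\bar x$ gives a surjection $\calU\to L$, which is split by
$c_{G_1}\subset c$. Its kernel $B$ consists of the classes of paired words. By
the third relation, $L$ acts on $B$ through letterwise conjugation by $G_1$.
Hence there is a homomorphism
\[
\psi:\calU=B\rtimes L\longrightarrow B\rtimes\overline U(G_1)
\]
that is injective on $B$.

Every letter $x$ equals $b_x\bar x$, where $b_x$ is the paired word
$x\,\bar x^{-1}$. For $y\in c_{G_1}$, in the target of $\psi$ we have
\[
yxy^{-1}=({}^yb_x)({}^y\bar x)={}^yx .
\]
For $b\in B$, the second relation gives $bxb^{-1}={}^{\langle b\rangle}x$.
Together these show that $zxz^{-1}={}^zx$ in the target for all letters $z$
and $x$. So $\psi$ factors through $\overline U(G)$. It follows that a paired
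word $w$ which is trivial in $\overline U(G)$ is trivial in $\calU$. By
Step~3, $Z(w)\sim1$.

\emph{Step 5: conclusion.}
Let $Z$ be as in the proposition. By the hypothesis on $G_1$, after
multiplying $Z$ by a Harbater--Mumford component we may assume that its image
in $\calH(G_1)_k$ is Harbater--Mumford. By Lemma~\ref{lem:stack}(3), $Z$
contains a point lying over a trivial $G_1$-cover with covers from the $h_y$
attached. Lift this point to $W$, keeping its nodes. The resulting complex
cover is described by a word $w$ with $\bar w_{2i-1}\bar w_{2i}=1$ for all
$i$. Thus $Z=Z(w)$, and Step 4 gives $Z\sim1$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:stable}}

We argue by induction on the $p$-part of $|G|$. Multiplying $Z$ by a
Harbater--Mumford component and using Lemma~\ref{lem:CP}(1), we may assume
that $Z_\C$ contains a tuple $(x_1,x_1^{-1},\dots,x_r,x_r^{-1})$. If
$p\nmid|G|$, this finishes the proof.

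Suppose that $p$ divides $|G|$. Let $N$ be the largest normal $p'$-subgroup of
$H$. The largest normal $p$-subgroup of $H/N$ is nontrivial, because $H$ is
$p$-solvable. Let $S$ be a Sylow $p$-subgroup of its preimage in $H$. The
Frattini argument gives $G=N\cdot N_G(S)$.

Let $G_1$ be the subgroup generated by $c\cap N_G(S)$. Elements of $c_{G/N}$
lift to $c\cap N_G(S)$, so $G=NG_1$. The index of $G_1$ in $G$ is therefore
prime to $p$. Hence $G_1$ contains $S$, and $S$ is normal in $G_1$. The
proposition holds for $G_1/S$ by induction. Applying Corollary~\ref{cor:HM}
along a chief series inside $S$, we see that it holds for $G_1$.

Let $\tilde G$ be the subgroup of $N\rtimes G_1$ generated by the elements of
order dividing $|\Gamma|$. It contains $G_1$, so it equals $N'\rtimes G_1$ for
some $N'\subset N$. By Lemma~\ref{lem:split}, the proposition holds for
$\tilde G$. Multiplication gives a surjection $\tilde G\to G$ whose kernel is
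a $p'$-group.

Lift each $x_i$ to $\tilde x_i\in c_{\tilde G}$. The complex component of
$(\tilde x_1,\tilde x_1^{-1},\dots,\tilde x_r,\tilde x_r^{-1})$ maps onto
$Z_\C$. So it has a point above the generic fiber of a $W$-lift of a point of
$Z$. By Lemma~\ref{lem:stack}(3), that point specializes to a component
$\tilde Z$ over $Z$. The invariant $\lambda(\tilde Z)$ is trivial in
$\overline U(\tilde G)$. Hence $\tilde Z\sim1$, and so $Z\sim1$.\qed

\begin{corollary}\label{cor:stable}
If $Z_1$ and $Z_2$ are full and $\lambda(Z_1)=\lambda(Z_2)$, then
$Z_1T^r=Z_2T^r$ for some $r$.
\end{corollary}

\begin{proof}
We first show that $Z_1\sim Z_2$. Suppose that the boundary monodromy is
trivial. The product of $Z_1^{|\Gamma|}$ with suitable elements $t_x$ has the
same multiplicities as some Harbater--Mumford component. Since $H_2(G,c)$ is
finite, a power of this product has trivial invariant in $\overline U(G)$.
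Write this power as $Z_1Z'$. By Proposition~\ref{prop:stable}, we have
$Z_1Z'\sim1$ and $Z_2Z'\sim1$. Hence $Z_1\sim Z_1Z'Z_2\sim Z_2$.

Now suppose that $g_\infty\ne1$. Regard the branch point $\infty$ as a finite
one, and mark a new unramified point. This gives components $Z_i^+\in\calM$
with invariant $\lambda(Z_i)[g_\infty]$, so $Z_1^+\sim Z_2^+$. Attach $Z_i^+$
to the cyclic cover that has one finite branch point and boundary monodromy
$g_\infty$. Let the attaching point on the cover in $Z_i^+$ tend to its old
marked point. The limit is a cover from $Z_i$, joined at its marked point to a
$\langle g_\infty\rangle$-cover with two finite branch points. Their inertia
generators are $g_\infty$ and $g_\infty^{-1}$. Letting them collide shows that
the limit lies in $Z_ih_{g_\infty}$. So again $Z_1\sim Z_2$.

Write $Z_1R_1=Z_2R_2$, with $R_1$ and $R_2$ Harbater--Mumford. These two have
equal multiplicities, so by \ref{G2} we may replace $R_2$ with $R_1$. Finally,
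$R_1$ divides a power of $T$.
\end{proof}

\section{Proof of the component result: Theorem~\ref{thm:components}}
\label{sec:components}

Let $\calE_B$ be the set of components of the form $Z_0t_{x_1}\cdots t_{x_r}$,
where $Z_0$ is full and has at most $B$ branch points. There are finitely many
choices of $Z_0$. In this section, \emph{bounded} means bounded in terms of
$G$ and $p$, and a component is bounded if its number of branch points is.

\begin{lemma}\label{lem:noether}
For each $B$ there is an $M$ such that $\lambda$ is injective on the set of
elements of $\calE_B$ with all $n_\kappa\ge M$.
\end{lemma}

\begin{proof}
The vector space $\Q[\calE_B]$ is a finitely generated module over the
polynomial ring in the $t_x$. Its $T$-power torsion is therefore killed by a
single power $T^r$. If all multiplicities of $Z_1,Z_2\in\calE_B$ are large,
then \ref{G2} lets us write $Z_i=Z_i'T^r$ with $Z_i'\in\calE_B$. If
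$\lambda(Z_1)=\lambda(Z_2)$, then $Z_1'-Z_2'$ is $T$-power torsion by
Corollary~\ref{cor:stable}. So $Z_1=Z_2$.
\end{proof}

\begin{proposition}\label{prop:fg}
There is a $B$ such that every full component with balanced multiplicities
lies in $\calE_B$.
\end{proposition}

\subsection{Lifts of ordinary cyclic covers}

The lifts of the covers in Lemma~\ref{lem:ordinary} need not have cyclic
monodromy. The next lemma lets us exchange them for covers that do.

\begin{lemma}\label{lem:convert}
Let $G\to G_1$ be as in \S\ref{sec:prank}. Let $\tilde g\in c$ have order $e$
and image $g$. Suppose that $J=\langle p\rangle\subset(\Z/e\Z)^\times$ does
not contain $-1$. Put $\tilde\theta=\prod_{j\in J}t_{\tilde g^j}$, and let
$R\in\calM$ be any component over $\theta=\prod_{j\in J}t_{g^j}$.
\begin{enumerate}
\item $R\,\tilde\theta^{\,e-1}$ is a product of elements $t_x$.
\item For each $j\in J$, the component $R^e$ is divisible by $t_x$ for some
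conjugate $x$ of $\tilde g^j$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The component $R\prod_{j\in J}t_{\tilde g^{-j}}$ lies over a
Harbater--Mumford component. By Corollary~\ref{cor:HM},
\begin{equation}\label{eq:convert}
R\prod_{j\in J}t_{\tilde g^{-j}}=h_{x_1}\cdots h_{x_r},
\end{equation}
where we may take each $x_i$ to lie over some $g^j$ with $j\in J$. Throughout
this component the $G_1$-monodromy group is the abelian group
$\langle g\rangle$. So each branch point has a well-defined inertia generator
$g^j$, and $j$ lies in exactly one of $J$ and $-J$.

At each branch point with $j\in-J$, attach a cyclic cover as follows. If $x$
is the inertia generator at a point above it, attach there a
$\langle x\rangle$-cover of $\PP^1$ with $e-1$ further branch points, each
with inertia generator $x^{-1}$. This can be done in families, and the choices
form a connected family. So the operation sends the component
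\eqref{eq:convert} into a single component. It turns the left side into
$R\,\tilde\theta^{\,e-1}$ and the right side into $t_{x_1}\cdots t_{x_r}$.

(2) Take a smooth cover in $R$. Pull it back along a polynomial $\varphi$ of
degree $e$ that has no branch point of the cover as a critical value. These
polynomials form an irreducible family, so all the pullbacks lie in one
component. We identify this component in two ways.

First take $\varphi=s^{-1}\prod_{i=1}^e(z-\beta_i)$, with the $\beta_i$
distinct, and let $s\to0$. The limit is a trivial cover with a copy of the
given cover attached at each $\beta_i$. So the component is $R^e$. Next take
$\varphi=z^e+a+s^e$, where $a$ is a branch point in the class of
$\tilde g^j$. As $s\to0$, the $e$ preimages of $a$ collide at $0$. The new
rational component carries a cyclic cover, which is unramified at the node and
lies in some $t_x$. Now apply \ref{G3}.
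\end{proof}

\subsection{Proof of Proposition~\ref{prop:fg}}

We use one elementary fact about braids. A sufficiently long tuple in a finite
group contains some element $x$ more than $\operatorname{ord}(x)$ times, and
$\operatorname{ord}(x)$ copies of $x$ can be braided to the front. For covers
with monodromy of order prime to $p$, this splits off a factor $t_x$ in
characteristic $p$ as well, by Lemma~\ref{lem:stack}(2). In particular the
proposition holds for $G=\Gamma$.

We now argue by induction on $|H|$. Let $A\subset H$ be a minimal normal
subgroup of $G$, and put $G_1=G/A$. Let $Z$ be full and balanced, and let $Y$
be its image in $\calH(G_1)_k$. By induction,
$Y=Y_0\prod_{g\in c_{G_1}}t_g^{\,a_g}$ with $Y_0$ full and bounded.

\emph{Case 1: $A$ is a $p'$-group.}
Choose a point of $Y$ consisting of a cover from $Y_0$ with one smooth cyclic
cover from each $t_g^{\,a_g}$ attached. By Lemma~\ref{lem:stack}(3), $Z$
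contains a point above it. Over the rational curve indexed by $g$, the
monodromy of this point lies in the preimage of $\langle g\rangle$, which is a
$p'$-group. Keeping the rest of the cover fixed, we can therefore split off
factors $t_x$ from this curve until it has boundedly many branch points. By
\ref{G3}, $Z=Z_0\prod t_x$ with $Z_0$ bounded. Absorbing at most $|G|$ factors
makes $Z_0$ full.

\emph{Case 2: $A$ is an elementary abelian $p$-group.}
Since $\mathbf n$ is balanced, we can partition the classes into blocks on
which $\mathbf n$ is constant. Each block $b$ consists of the classes of the
$g^j$ with $j\in J$, for some $g\in c_{G_1}$, where either $J=\{\pm1\}$ or
$J=\langle p\rangle\not\ni-1$. There are finitely many such partitions. Put
$\theta_b=\prod_{j\in J}t_{g^j}$. By \ref{G2}, we can regroup the factors of
$Y$ as
\[
Y=Y_1\prod_b\theta_b^{\,m_b},
\]
with $Y_1$ full and bounded.

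By Lemmas~\ref{lem:defect} and \ref{lem:ordinary}, the function
$(m_b)\mapsto d(Y_1\prod_b\theta_b^{\,m_b})$ is nonincreasing in each
variable. So it takes finitely many values. By Dickson's lemma, each of its
level sets has finitely many minimal elements. Hence, after absorbing
boundedly many factors into $Y_1$, we may assume that $d(Y)=d(Y_1)$.

Take a cover in $Y_1$ of defect $d(Y_1)$, and attach to it covers of defect
zero from the $\theta_b$. The result is a point of $Y$ of defect $d(Y)$. By
Lemma~\ref{lem:defect}(2), $Z$ contains a lift of this point. The attaching
nodes are still unramified in the lift. So
\[
Z=Z_0R_1\cdots R_r,
\]
where $Z_0$ is bounded and each $R_i$ lies over a conjugate of some
$\theta_b$. Absorb boundedly many factors to make $Z_0$ full. From now on we
may conjugate the other factors freely, by \ref{G2}.

It remains to replace all but boundedly many $R_i$ by elements $t_x$. We treat
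one block at a time. If $J=\{\pm1\}$, then the $R_i$ over $\theta_b$ are
Harbater--Mumford by Corollary~\ref{cor:HM}, and we use
$h_x^{\,e}=t_xt_{x^{-1}}$.

Let $J=\langle p\rangle$. There are only finitely many components over
$\theta_b$. If none of them occurs at least $e(e-1)|J|$ times among the $R_i$,
we absorb all these factors into $Z_0$. Otherwise, by
Lemma~\ref{lem:convert}(2), that many copies of one of them yield a factor
$\tilde\theta^{\,e-1}$. We absorb the bounded cofactor into $Z_0$. For any
remaining $R_i$ over $\theta_b$, Lemma~\ref{lem:convert}(1) writes
$R_i\tilde\theta^{\,e-1}$ as a product of elements $t_x$. By \ref{G2} and a
comparison of multiplicities, we may replace that product with
$\tilde\theta^{\,e}$. So we can treat all the remaining $R_i$ in turn.\qed

\subsection{Proof of Theorem~\ref{thm:components}}

By Lemma~\ref{lem:stack}(1), the components of the Hurwitz space over $k$ are
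the full components of $\calH(G)_k$. By \ref{G2}, an element
$Z_0\prod t_x$ of $\calE_B$ is determined by $Z_0$ and $\mathbf n$. So
Proposition~\ref{prop:fg} gives part (1). Together with
Lemma~\ref{lem:noether}, it gives part (3).

In part (2), necessity is \eqref{eq:omega-p}. For sufficiency, let
$\lambda\in U(G)$ lie over $g_\infty^{-1}$, with large multiplicities and with
the $p$-part of $\omega(\lambda)$ equal to zero. By Lemma~\ref{lem:CP}(1), it
suffices to find a full component with invariant $\lambda$. This is clear for
$G=\Gamma$. We argue by induction, with $A$ and $G_1$ as above.

Suppose that $A$ is a $p'$-group. The image of $\lambda$ in $U(G_1)$ is the
invariant of a full component $Y$. The complex component with invariant
$\lambda$ maps onto $Y_\C$. By Lemma~\ref{lem:stack}(3), it has a point that
specializes to a point over $Y$, as required.

Suppose that $A$ is a $p$-group. Choose a full component $Y'$ whose invariant
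is the image of $\lambda\cdot\lambda(T)^{-1}$. By \eqref{eq:AS}, there is a
component $Z'$ over $Y'$. Moving the marked point by an element of $A$, we may
take its boundary monodromy to be $g_\infty$. Then $Z=Z'T$ is full, and
$\lambda(Z)$ and $\lambda$ have the same image in $U(G_1)$. The map
$H_2(G,\Z)\to H_2(G_1,\Z)$ is an isomorphism away from $p$, so $\omega(Z)$ and
$\omega(\lambda)$ agree away from $p$. Both have $p$-part zero. By
Lemma~\ref{lem:CP}(2), $\lambda(Z)=\lambda$.\qed

\section{Proof of the moment result: Theorem~\ref{thm:moment}}
\label{sec:moment}

Let $G=H\rtimes\Gamma$. Let $X_{G,n}$ be the stack over $\F_p$ of smooth
connected $G$-covers of $\PP^1$ with $n$ finite branch points, with inertia
generators in $c$, and with a marked point above $\infty$ whose stabilizer is
$\Gamma_\infty$. We give it the reduced structure, so that it is \'etale over
$\Conf^n(\mathbb A^1)$. Its geometric components are the full components with
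$n$ finite branch points whose boundary monodromy generates $\Gamma_\infty$.

Frobenius acts on $\hat\Z(1)$ by multiplication by $q$. Since $(q-1)\delta=0$,
the union $X^\delta_{G,n}$ of the components with invariant $\delta$ is
defined over $\F_q$. We count each point of a stack with weight the inverse of
the order of its automorphism group. The next lemma is
\cite[Lemma~4.1]{LW} when $p\nmid|H|$.

\begin{lemma}\label{lem:count}
There is a constant $a>0$, depending only on $\Gamma$ and $\Gamma_\infty$,
such that $\#E_{\Gamma,\Gamma_\infty}(q^n,\F_q(t))=a\,\#X_{\Gamma,n}(\F_q)$
and
\[
\sum_{K\in E_{\Gamma,\Gamma_\infty}(q^n,\F_q(t))}
\#\{\pi\in\Sur_\Gamma(G^\flat(K),H)\mid\omega_\pi=\delta\}
=\frac{a\,\#X^\delta_{G,n}(\F_q)}{[H^{\Gamma_\infty}:H^\Gamma]}.
\]
\end{lemma}

\begin{proof}
Consider the surjections $\rho$ from the absolute Galois group of $\F_q(t)$
onto $G$ with the following properties: the chosen inertia and decomposition
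groups at $\infty$ both map onto $\Gamma_\infty$, the image of every inertia
group meets $H$ trivially, and the finite ramified primes have total degree
$n$. The function field of an $\F_q$-point of $X_{G,n}$ has $|\Gamma_\infty|$
embeddings in the separable closure that take its marked point to the chosen
place. The automorphism group of the point acts freely on these embeddings,
and the orbits give distinct $\rho$. So the number of $\rho$ with invariant
$\delta$ is $|\Gamma_\infty|\,\#X^\delta_{G,n}(\F_q)$. Each isomorphism class
of $\Gamma$-extensions arises from the same number of surjections onto
$\Gamma$, so taking $H=1$ gives the first formula.

Now fix the composite of $\rho$ with $G\to\Gamma$, and let $K$ be its field.
Then $\rho$ factors through $\Gal(K^\flat/\F_q(t))=G^\flat(K)\rtimes\Gamma$.
We choose the complement $\Gamma$ to contain the decomposition group. The
restriction of $\rho$ to this complement is a section $\Gamma\to G$ that is
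the identity on $\Gamma_\infty$. By the Schur--Zassenhaus theorem, there are
$[H^{\Gamma_\infty}:H^\Gamma]$ such sections, and they are conjugate under
$H^{\Gamma_\infty}$. For the standard section, the $\rho$ correspond to the
elements of $\Sur_\Gamma(G^\flat(K),H)$. Conjugation preserves $\omega$, so
the second formula follows.
\end{proof}

Let $\nu_G(n)$ and $\nu_\Gamma(n)$ be the numbers of geometric components of
$X^\delta_{G,n}$ and $X_{\Gamma,n}$ that are fixed by the $q$-power Frobenius.
The Lang--Weil estimate, applied to the coarse spaces, gives
\begin{equation}\label{eq:LW}
\#X^\delta_{G,n}(\F_q)=\nu_G(n)q^n+O(q^{n-1/2}),\qquad
\#X_{\Gamma,n}(\F_q)=\nu_\Gamma(n)q^n+O(q^{n-1/2}).
\end{equation}
The implied constants depend on $n$, $G$ and $p$, but not on $q$. If
$\nu_\Gamma(n)=0$, then $\nu_G(n)=0$, and neither stack has an $\F_q$-point.

Let $D$ be the number of orbits of $q$th powering on the nontrivial classes of
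$\Gamma$. For large $n$, the number $\nu_\Gamma(n)$ is either zero or
$\asymp n^{D-1}$. The second alternative holds along an arithmetic
progression, and its modulus and the implied constants depend only on
$\Gamma$. These facts are \cite[Proposition~12.7 and Corollary~12.9]{LWZB} for
$\Gamma_\infty=1$, and \cite[\S4.1]{LW} otherwise.

The multiplicity vector of a Frobenius-fixed component is invariant under
$q$th powers. Under \eqref{star}, it is therefore balanced. Suppose that all
its entries are at least $M$. By Theorem~\ref{thm:components}(2),(3) and
Lemma~\ref{lem:CP}, the map $X^\delta_{G,n}\to X_{\Gamma,n}$ induces a
bijection on the geometric components with this multiplicity vector. The map
is defined over $\F_q$, so it matches the Frobenius-fixed components.

Only $O(n^{D-2})$ invariant vectors of total $n$ have an entry less than $M$.
Each of them supports boundedly many components, by
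Theorem~\ref{thm:components}(1). Hence
\begin{equation}\label{eq:compare}
\nu_G(n)=\nu_\Gamma(n)+O(n^{D-2}).
\end{equation}
Fix a large $N$ and let $q\to\infty$. By \eqref{eq:LW}, both sums in
\eqref{eq:moment} are dominated by the largest $n\le N$ with
$\nu_\Gamma(n)\ne0$, and this $n$ is $N-O(1)$. By Lemma~\ref{lem:count} and
\eqref{eq:compare}, the upper and lower limits of the ratio are both
$[H^{\Gamma_\infty}:H^\Gamma]^{-1}+O(1/N)$. This proves \eqref{eq:moment}.

Finally we drop \eqref{star}. Let $\lambda$ have large multiplicities, with
the $p$-part of $\omega(\lambda)$ equal to zero. Write
$\lambda=\lambda_0\prod\lambda(t_x)$, where all multiplicities of $\lambda_0$
lie between $M$ and $M+|\Gamma|$. By Theorem~\ref{thm:components}(2),
$\lambda$ is the invariant of an element of $\calE_B$, for a fixed $B$. By
Lemma~\ref{lem:noether}, that element is unique once the multiplicities are
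large enough. The set $\calE_B$ is stable under Frobenius. So each
Frobenius-fixed component of $X_{\Gamma,n}$ with large multiplicities lies
under a Frobenius-fixed component of $X^\delta_{G,n}$. This gives
$\nu_G(n)\ge\nu_\Gamma(n)-O(n^{D-2})$, and the lower bound follows.\qed

\section{Distributions and comparison with previous conjectures}
\label{sec:conj}

Frobenius equivariance forces $(q-1)\omega_\pi=0$. Summing
Theorem~\ref{thm:moment} over $\delta$ therefore gives the $H$-moment
\[
\frac{\#H_2(H\rtimes\Gamma,\Z)_{(|\Gamma|)'}[q-1]}{[H^{\Gamma_\infty}:H^\Gamma]}
\]
in the same limit, along any sequence of $q$ as in the theorem on which the
numerator is constant. This is the expression in \cite[Conjecture~7.1]{LW}.
The $p$-part of the Schur multiplier contributes nothing, in keeping with the
absence of $p$th roots of unity.

Let $\mu_{\Gamma,\Gamma_\infty}$ be the probability measure of
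\cite[\S6]{LW}. For a finite set $\calC$ of finite $\Gamma$-groups, write
$X^\calC$ for the pro-$\calC$ completion of a $\Gamma$-group $X$, as in
\cite[\S5.1]{LW}.

\begin{corollary}\label{cor:dist}
Let $|\Gamma|$ be even, and let $\calC$ be a finite set of finite
$\Gamma$-groups of order prime to $|\Gamma|$. Let $q$ run through an infinite
set of powers of $p$ that satisfy \eqref{star} and
$q\equiv1\bmod|\Gamma_\infty|$, and for which $q-1$ is prime to the orders of
the groups in $\calC$. Then, for every finite $\Gamma$-group $H$,
\[
\lim_{N\to\infty}\lim_{q\to\infty}
\frac{\sum\limits_{n\le N}\#\{K\in E_{\Gamma,\Gamma_\infty}(q^n,\F_q(t))
\mid G^\flat(K)^\calC\simeq_\Gamma H\}}
{\sum\limits_{n\le N}\#E_{\Gamma,\Gamma_\infty}(q^n,\F_q(t))}
=\mu_{\Gamma,\Gamma_\infty}\{X\mid X^\calC\simeq_\Gamma H\}.
\]
\end{corollary}

\begin{proof}
The group $\Gal(K^\flat/\F_q(t))$ is generated by inertia, so $G^\flat(K)$ is
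admissible. It is also finitely generated, so $G^\flat(K)^\calC$ is finite.
Let $H'$ be a finite pro-$\calC$ group. If $H'$ is not admissible, then its
moment is zero on both sides. If $H'$ is admissible, then it is solvable, and
only $\delta=0$ occurs. By Theorem~\ref{thm:moment}, its moment tends to
$[H'^{\,\Gamma_\infty}:H'^{\,\Gamma}]^{-1}$. This is the $H'$-moment of
$\mu_{\Gamma,\Gamma_\infty}$ \cite[\S6]{LW}.

By \cite[Theorem~1.2]{Saw}, a sequence of distributions on finite pro-$\calC$
groups converges to a given distribution if all its moments do and the
limiting moments are bounded. Suppose that the corollary fails. A diagonal
choice of pairs $(N,q)$ then gives a sequence along which all the moments
converge, but the displayed probability does not converge to the right-hand
side. This is a contradiction.
\end{proof}

For example, take $\Gamma=\Gamma_\infty=\Z/2\Z$, and let $\calC$ consist of
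$p$-groups. All the conditions on $q$ then hold automatically. By
\cite[\S7.2]{LW}, the measure is that of Boston, Bush and Hajir. So in the
large $q$ limit, the $p$-class tower groups of imaginary quadratic function
fields of characteristic $p$ follow their distribution at every finite level.

We expect that neither \eqref{star} nor $p$-solvability is needed in
Theorem~\ref{thm:moment}, but we have not proved this. Condition \eqref{star}
is used only to make the multiplicities balanced, so that
Lemma~\ref{lem:ordinary} supplies enough covers of defect zero in the proof of
Proposition~\ref{prop:fg}.

\begin{thebibliography}{LWZB}

\bibitem[ACV]{ACV} D. Abramovich, A. Corti and A. Vistoli, \emph{Twisted
bundles and admissible covers}, Comm. Algebra \textbf{31} (2003).

\bibitem[AP]{AP} J. Achter and R. Pries, \emph{The $p$-rank strata of the
moduli space of hyperelliptic curves}, Adv. Math. \textbf{227} (2011).

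\bibitem[BBH]{BBH} N. Boston, M. Bush and F. Hajir, \emph{Heuristics for
$p$-class towers of imaginary quadratic fields}, Math. Ann. \textbf{368}
(2017).

\bibitem[BW]{BW} N. Boston and M. M. Wood, \emph{Non-abelian Cohen--Lenstra
heuristics over function fields}, Compos. Math. \textbf{153} (2017).

\bibitem[Bou]{Bou} I. Bouw, \emph{The $p$-rank of ramified covers of curves},
Compos. Math. \textbf{126} (2001).

\bibitem[CEZB]{CEZB} B. Cais, J. Ellenberg and D. Zureick-Brown, \emph{Random
Dieudonn\'e modules, random $p$-divisible groups, and random curves over
finite fields}, J. Inst. Math. Jussieu \textbf{12} (2013).

\bibitem[CL]{CL} H. Cohen and H. W. Lenstra, \emph{Heuristics on class groups
of number fields}, Lecture Notes in Math. \textbf{1068} (1984).

\bibitem[DE]{DE} P. D\`ebes and M. Emsalem, \emph{Harbater--Mumford components
and towers of moduli spaces}, J. Inst. Math. Jussieu \textbf{5} (2006).

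\bibitem[EVW]{EVW} J. Ellenberg, A. Venkatesh and C. Westerland,
\emph{Homological stability for Hurwitz spaces and the Cohen--Lenstra
conjecture over function fields}, Ann. of Math. \textbf{183} (2016).

\bibitem[LL]{LL} A. Landesman and I. Levy, \emph{Homological stability for
Hurwitz spaces and applications}, arXiv:2503.03861.

\bibitem[Liu]{Liu} Y. Liu, \emph{Non-abelian Cohen--Lenstra heuristics in the
presence of roots of unity}, arXiv preprint (2022).

\bibitem[LW]{LW} Y. Liu and K. Willyard, \emph{The imaginary case of the
nonabelian Cohen--Lenstra heuristics}, arXiv preprint (July 2025).

\bibitem[LWZB]{LWZB} Y. Liu, M. M. Wood and D. Zureick-Brown, \emph{A
predicted distribution for Galois groups of maximal unramified extensions},
Invent. Math. \textbf{237} (2024).

\bibitem[Ols]{Ols} M. Olsson, \emph{(Log) twisted curves}, Compos. Math.
\textbf{143} (2007).

\bibitem[Ray]{Ray} M. Raynaud, \emph{Rev\^etements des courbes en
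caract\'eristique $p>0$ et ordinarit\'e}, Compos. Math. \textbf{123} (2000).

\bibitem[Saw]{Saw} W. Sawin, \emph{Identifying measures on non-abelian groups
and modules by their moments via reduction to a local problem}, arXiv preprint
(2020).

\bibitem[SW]{SW} W. Sawin and M. M. Wood, \emph{Distributions of unramified
extensions of global fields}, arXiv:2602.21032.

\bibitem[Wew]{Wew} S. Wewers, \emph{Deformation of tame admissible covers of
curves}, in Aspects of Galois Theory, London Math. Soc. Lecture Note Ser.
\textbf{256} (1999).

\bibitem[Wil]{Wil} K. Willyard, \emph{Presentations of Galois groups of
unramified extensions of global fields and its predicted distribution},
arXiv:2605.14158.

\bibitem[Woo]{Woo} M. M. Wood, \emph{An algebraic lifting invariant of
Ellenberg, Venkatesh, and Westerland}, Res. Math. Sci. \textbf{8} (2021).

\end{thebibliography}

\end{document}
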